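\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\al}{\alpha}
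\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Proj}{Proj}

\title[Hirsch bounds for complete intersections and degenerations]{Hirsch Bounds for Complete Intersections and Square-Free Gr\"obner Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How far apart can two irreducible components of a scheme cut out by quadrics be? Benedetti and Varbaro conjectured that the dual graph of a quadratic Cohen--Macaulay ideal of height $c$ has diameter at most $c$. We settle the two questions that Di Marca and Varbaro \cite{DV} raised in their study of this conjecture.

First, we prove that a radical complete intersection of $c$ forms of degree $d\geq 2$ over a perfect field has diameter less than $1.64\,c\ln d$, whatever its singularities. For quadrics this is less than $1.14\,c$, whereas the bound of \cite{DV} is exponential in $c$. The conjectured bound follows for $c\leq 7$, which includes the case $c=5$ that they asked about. Second, we show that the diameter can drop by an arbitrary amount on passing to a square-free initial ideal. Nevertheless, we prove the conjecture in every height for ideals with a square-free quadratic initial ideal.
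\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field, let $S=\kk[x_1,\dots,x_n]$, and let $I\subseteq S$ be a homogeneous ideal whose minimal primes all have height $c$. The \emph{dual graph} $G(I)$ has these primes as its vertices, and $\pp,\pp'$ are adjacent when $\height(\pp+\pp')=c+1$. We write $\diam(I)$ for its diameter. The ideal is called \emph{Hirsch} if $\diam(I)\leq c$.

Hartshorne \cite{Har} proved in 1962 that the dual graph of a Cohen--Macaulay local or graded ring is connected. Benedetti and Varbaro proposed a quantitative version for quadrics.

\begin{conjecture}[Benedetti--Varbaro {\cite[Conjecture 1.6]{BV}}]\label{conj:BV}
If $I$ is generated by quadrics and $S/I$ is Cohen--Macaulay, then $I$ is Hirsch.
\end{conjecture}

The bound cannot be lowered, because the dual graph of $(x_1x_2,x_3x_4,\dots,x_{2c-1}x_{2c})$ is the $c$-cube. Earlier work establishes the conjecture for the following classes.
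\begin{enumerate}
\item Monomial ideals, by the theorem of Adiprasito and Benedetti \cite{AB} on flag complexes (see \cite{BV}).
\item Ideals of canonically embedded line arrangements with no three concurrent lines, by Benedetti and Varbaro \cite{BV}.
\item Binomial edge ideals of bipartite graphs, by Bolognini, Macchia and Strazzanti \cite{BMS}.
\item Radical Gorenstein ideals of height at most $4$, and those of height $5$ that are not complete intersections, by Di Marca and Varbaro \cite{DV}.
\item Ideals over a prime field with a square-free complete intersection as an initial ideal, also in \cite{DV}.
\end{enumerate}

The fourth case comes from the following estimate, which builds on \cite{BBV}.

\begin{theorem}[{\cite[Theorem 2.1]{DV}}]
If $S/I$ is reduced and Gorenstein, with multiplicity $e$ and regularity $r$, then $\diam(I)\leq\lfloor (e-2)/r\rfloor+1$.
\end{theorem}

For a radical complete intersection of $c$ quadrics this gives $\lfloor(2^c-2)/c\rfloor+1$, and we know of no better bound in the literature. It first exceeds $c$ when $c=5$. The fourth and fifth cases led Di Marca and Varbaro to two questions.

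\begin{question}[{\cite[Remark 2.6]{DV}}]\label{q:five}
Can a radical complete intersection of five quadrics have diameter $6$ or $7$?
\end{question}

\begin{question}[{\cite[Section 3]{DV}}]\label{q:init}
If $\init(I)$ is square-free for some term order, must $\diam(I)\leq\diam(\init(I))$?
\end{question}

\subsection{Main results}

Our first theorem replaces the exponential bound by a linear one.

\begin{theorem}\label{thm:ci}
Let $\kk$ be a perfect field. Suppose that $I$ is radical and is generated by a regular sequence of $c\geq1$ forms of degree $d\geq2$. Then
\[
\diam(I)<1.64\,c\ln d.
\]
\end{theorem}

Since $1.64\ln2<1.14$, and $1.14\,c<c+1$ for $c\leq7$, we obtain the following.

\begin{corollary}\label{cor:quadrics}
Over a perfect field, a radical complete intersection of $c$ quadrics has diameter less than $1.14\,c$. For $c\leq7$, the largest possible diameter is exactly $c$. In particular, the answer to Question~\ref{q:five} is no.
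\end{corollary}

We do not prove the exact bound $c$ for all radical complete intersections of $c\geq8$ quadrics, and the method does not apply to non-radical ideals.

The answer to Question~\ref{q:init} is also no.

\begin{proposition}\label{prop:example}
For every $c\geq1$ there is a quadratic Cohen--Macaulay ideal $I$ of height $c$, with a square-free quadratic initial ideal, such that $\diam(I)=c$ and $\diam(\init(I))=1$.
\end{proposition}

A positive answer would have carried the theorem of Adiprasito and Benedetti over to Gr\"obner deformations. This consequence is true all the same.

\begin{theorem}\label{thm:init}
Let $\kk$ be any field. If $S/I$ is Cohen--Macaulay and $\init(I)$ is generated by square-free quadratic monomials for some term order, then $I$ is Hirsch.
\end{theorem}

For example, Theorem~\ref{thm:init} applies to all Cohen--Macaulay algebras with straightening laws that are generated in degree one.

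To prove Theorem~\ref{thm:ci}, we thicken each component by an amount that decreases linearly with its distance from a fixed component. The genus of the thickened curve is bounded above by the sum of the degrees of a monomial basis of an Artinian reduction. It is bounded below by a local computation. The regular sequence restricts the shape of the monomial basis, and comparing the two bounds yields an entropy inequality for the distance function.

Several ingredients are known. The upper bound on the genus is a form of Castelnuovo's. Regular sequences in Artinian reductions are central to the work of Eisenbud, Green and Harris \cite{EGH}. Limiting shapes of initial ideals of powers and symbolic powers were studied by Mayes \cite{May} and in \cite{DSST}. The last step of our proof is Herbst's argument \cite[Chapter 5]{Led}. Theorem~\ref{thm:init} combines Hartshorne's theorem with a modification of the combinatorial segments of \cite{AB}.

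Section~\ref{sec:prelim} sets up the thickenings and their Artinian reductions. Section~\ref{sec:euler} expresses their Euler characteristics through local lengths, and Section~\ref{sec:local} studies the asymptotics of those lengths. Theorem~\ref{thm:ci} is proved in Section~\ref{sec:entropy}. Section~\ref{sec:init}, which can be read on its own, contains the proofs of Proposition~\ref{prop:example} and Theorem~\ref{thm:init}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to curves}\label{subsec:curves}
Let $I$ be as in Theorem~\ref{thm:ci}. Passing to the algebraic closure keeps $I$ radical, because $\kk$ is perfect. The new dual graph maps onto the old one, sending adjacent vertices to equal or adjacent vertices. So we may assume that $\kk$ is algebraically closed.

If $\Proj(S/I)$ is finite, then $\diam(I)\leq1$ and the theorem holds. Otherwise we intersect with a general linear space of dimension $c+1$. By Bertini's theorems \cite{Jou}, the section is a reduced curve and each component stays irreducible. Two components of the section meet exactly when the original components meet in codimension one. Thus the dual graph is unchanged.

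\begin{notation}\label{not:layers}
The following is fixed until the end of Section~\ref{sec:entropy}.
\begin{enumerate}
\item $X=V(f_1,\dots,f_c)\subseteq\PP^{c+1}$ is a reduced complete intersection curve over an algebraically closed field, with $\deg f_i=d$.
\item $X_0$ is a component of $X$. For $0\leq j\leq L$, the \emph{layer} $X_j$ is the union of the components at distance $j$ from $X_0$, where $L$ is the largest distance that occurs.
\item $D_j:=\deg X_j$ and $\chi_j:=\chi(\OO_{X_j})$. Thus $\sum_jD_j=d^c$.
\item $r_a:=\binom{a+c-1}{c-1}$ is the number of monomials of degree $a$ in $c$ variables.
\end{enumerate}
\end{notation}

Note that $X_i\cap X_j=\emptyset$ whenever $|i-j|\geq2$.

For a reduced curve $Y$, let $\II_Y^{(a)}$ be the sheaf of functions vanishing to order at least $a$ at the generic points of $Y$. It is the unit ideal when $a\leq0$. For $\mm=(m_0,\dots,m_L)\in\NN^{L+1}$, let $X(\mm)$ be the subscheme with ideal sheaf
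\[
\II(\mm):=\bigcap_{j=0}^L\II_{X_j}^{(m_j)},
\qquad\text{and put}\qquad
\kappa(\mm):=-\chi(\OO_{X(\mm)}).
\]
Powers of a complete intersection ideal have no embedded primes, so $\II(a,\dots,a)=\II_X^a$. We write $\ee_j$ for the standard unit vectors.

\subsection{The Artinian reduction of a thickening}
Choose coordinates $x_1,\dots,x_c,s,t$ such that $V(t)$ meets $X$ transversally in $d^c$ smooth points, none of which lies on $V(s)$. Setting $t=0$ and $s=1$, we regard $\Gamma_j:=X_j\cap V(t)$ as a subset of $\mathbb A^c$. The section $X(\mm)\cap V(t)$ has the ideal
\[
J(\mm):=\bigcap_{j=0}^L I(\Gamma_j)^{m_j}\subseteq\kk[x_1,\dots,x_c].
\]
Fix a term order that refines the degree, and let
\[
\Omega(\mm):=\{\al\in\NN^c\mid x^\al\notin\init(J(\mm))\}.
\]
The monomials with exponents in $\Omega(\mm)$ form a basis of $\kk[x]/J(\mm)$, and also of the Artinian reduction of this finite scheme. We write $|\al|=\sum_i\al_i$.

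\begin{lemma}\label{lem:castelnuovo}
We have
\[
|\Omega(\mm)|=\sum_jD_j\sum_{a<m_j}r_a
\qquad\text{and}\qquad
\kappa(\mm)\leq\sum_{\al\in\Omega(\mm)}|\al|.
\]
\end{lemma}
\begin{proof}
The first formula is the colength of $J(\mm)$. The map $\pi=[s:t]\colon X(\mm)\to\PP^1$ is finite, and $X(\mm)$ has no embedded points, so $\pi_*\OO_{X(\mm)}$ is locally free. The monomials define a map
\[
\bigoplus_{\al\in\Omega(\mm)}\OO_{\PP^1}(-|\al|)\longrightarrow\pi_*\OO_{X(\mm)}
\]
which is an isomorphism on the fiber over $[1:0]$. It is therefore injective, with cokernel of finite length. Hence $\chi(\OO_{X(\mm)})\geq\sum_{\al\in\Omega(\mm)}(1-|\al|)$.
\end{proof}

\subsection{Subadditive functions}
We will apply the following standard form of Fekete's lemma twice.

\begin{lemma}\label{lem:fekete}
Let $\Lambda$ be $\NN^c\times\NN$ or $\NN^c\times\ZZ$, and let $U$ be the interior of the real cone it spans. Suppose that $\psi\colon\Lambda\to\RR$ is subadditive, is monotone in each variable, and satisfies $\psi(v)=O(\|v\|)$. Then there is a convex function $\bar\psi\colon U\to\RR$ such that $\psi(v_k)/k\to\bar\psi(v)$ whenever $v_k\in\Lambda$ and $v_k/k\to v\in U$.
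\end{lemma}
\begin{proof}
For rational $v\in U$, Fekete's lemma gives a limit $\bar\psi(v)=\lim\psi(kv)/k$, taken over those $k$ with $kv\in\Lambda$. On rational points this function is homogeneous, subadditive and locally bounded. So it is convex and locally Lipschitz, and it extends to a convex function on $U$.

Given $v\in U$, choose rational points $v^+$ and $v^-$ near $v$. Displace every coordinate of $v^+$ strictly in the direction in which $\psi$ is non-decreasing, and every coordinate of $v^-$ strictly in the opposite direction. Let $k'$ be the multiple of their common denominator nearest to $k$. For large $k$ we have $\psi(k'v^-)\leq\psi(v_k)\leq\psi(k'v^+)$. Divide by $k$, let $k\to\infty$, and then let $v^\pm\to v$.
\end{proof}

\section{The Euler characteristic of a thickening}\label{sec:euler}

For $i\neq j$, the sheaf
\[
\mathcal F_{ij}(\mm):=\II(\mm)\big/\bigl(\II(\mm+\ee_i)+\II(\mm+\ee_j)\bigr)
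\]
is supported on $X_i\cap X_j$. It is therefore zero unless the two layers are consecutive. No third layer passes through a point of $X_j\cap X_{j+1}$, so the length of $\mathcal F_{j,j+1}(\mm)$ depends only on $m_j$ and $m_{j+1}$. We denote it by $\ell_j(m_j,m_{j+1})$, and we set $\ell_{-1}=\ell_L=0$.

\begin{proposition}\label{prop:euler}
\leavevmode
\begin{enumerate}
\item For all $j$ and all $a\geq0$,
\[
\sum_{b<a}\ell_j(a,b)+\sum_{b<a}\ell_{j-1}(b,a)\leq r_a\bigl((d-1)aD_j+D_j-\chi_j\bigr).
\]
\item If $m_0\geq m_1\geq\dots\geq m_L$, then
\[
\kappa(\mm)\geq\sum_j\sum_{a<m_j}r_a(daD_j-\chi_j)-\sum_{j<L}\ \sum_{m_{j+1}\leq b<a<m_j}\ell_j(a,b).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\kappa(\mm+\ee_j)-\kappa(\mm)=-\chi\bigl(\II(\mm)/\II(\mm+\ee_j)\bigr)$. The exact sequence
\[
0\to\frac{\II(\mm+\ee_i)}{\II(\mm+\ee_i+\ee_j)}\to\frac{\II(\mm)}{\II(\mm+\ee_j)}\to\mathcal F_{ij}(\mm)\to0
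\]
shows that the mixed second differences of $\kappa$ are the lengths of the sheaves $\mathcal F_{ij}(\mm)$. Writing $\kappa_j(a):=\kappa(a\ee_j)$ and summing these differences gives
\begin{equation}\label{eq:kappa}
\kappa(\mm)=\sum_j\kappa_j(m_j)+\sum_{j<L}\ \sum_{a<m_j}\ \sum_{b<m_{j+1}}\ell_j(a,b).
\end{equation}

Take $\mm=(a,\dots,a)$. The monomials of degree $a$ in $f_1,\dots,f_c$ give an isomorphism $\II_X^a/\II_X^{a+1}\cong\OO_X(-da)^{r_a}$. A local section of $\II_X^a$ lies in $\II_{X_j}^{(a+1)}$ exactly when all its coefficients vanish on $X_j$. Hence $\II(\mm)/\II(\mm+\ee_j)\cong\OO_{X_j}(-da)^{r_a}$. Comparing with \eqref{eq:kappa}, we get
\begin{equation}\label{eq:diagonal}
\kappa_j(a+1)-\kappa_j(a)+\sum_{b<a}\ell_j(a,b)+\sum_{b<a}\ell_{j-1}(b,a)=r_a(daD_j-\chi_j).
\end{equation}

(1) Let $\mathcal M=\II_{X_j}^{(a)}/\II_{X_j}^{(a+1)}$. It has rank $r_a$ on each component of $X_j$. Send a form that vanishes to order at least $a$ along $X_j$ to the restrictions to $X_j$ of its Hasse derivatives of order $a$. The derivatives of lower order vanish on $X_j$, so this map is linear over the polynomial ring by the Leibniz rule. Its kernel consists of the forms that vanish to order at least $a+1$.

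Thus $\mathcal M$ embeds in a direct sum of copies of $\OO_{X_j}(-a)$. Since $X_j$ is reduced, $H^0(\OO_{X_j}(-1))=0$, and so $H^0(\mathcal M(a-1))=0$. It follows that $\chi(\mathcal M(a-1))\leq0$, that is,
\[
\kappa_j(a+1)-\kappa_j(a)=-\chi(\mathcal M)\geq(a-1)r_aD_j.
\]
Substituting this in \eqref{eq:diagonal} proves (1).

(2) Sum \eqref{eq:diagonal} over $a<m_j$ and use the result to eliminate $\kappa_j(m_j)$ from \eqref{eq:kappa}. The term $\ell_j(a,b)$ is then subtracted once if $b<a<m_j$ or $a<b<m_{j+1}$. It is added once if $a<m_j$ and $b<m_{j+1}$. Since $m_{j+1}\leq m_j$, the only subtracted terms that do not cancel are those with $m_{j+1}\leq b<a<m_j$.
\end{proof}

\section{The contribution of two consecutive layers}\label{sec:local}

The singularities at which two layers meet can be arbitrary, and we do not compute the lengths $\ell_j(a,b)$. Two monotonicity properties of their limiting distribution will be enough. Let $\delta_y$ be the unit mass at $y\in\RR$, and define the measures
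\[
\mu_{j,k}:=k^{-c-1}\sum_{a,b\geq0}\ell_j(a,b)\,e^{-a/k}\,\delta_{(a-b)/k}.
\]

\begin{proposition}\label{prop:limit}
There is a continuous function $g_j\colon\RR\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item $\mu_{j,k}(B)\to\int_Bg_j(y)\,dy$ as $k\to\infty$, for every bounded interval $B$.
\item $g_j(y)$ is non-increasing and $e^yg_j(y)$ is non-decreasing.
\end{enumerate}
\end{proposition}
\begin{proof}
For $j=-1$ and $j=L$ take $g_j=0$. Otherwise put $Y=X_j$ and $Y'=X_{j+1}$. We work in the semilocal ring of $\PP^{c+1}$ at the finite set $Y\cap Y'$, where $I_Y\cap I_{Y'}$ is generated by the dehomogenized $f_1,\dots,f_c$. Let $A$ be the quotient of this ring by $I_Y$. Let $\KK$ be the total ring of fractions of $A$, and let $\tilde A$ be its normalization. For $a\in\NN$ and $b\in\ZZ$, set
\[
M(a,b):=\bigl(I_Y^{(a)}\cap I_{Y'}^{(b)}\bigr)\big/\bigl(I_Y^{(a+1)}\cap I_{Y'}^{(b)}\bigr).
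\]
At each generic point of $Y$, the $f_i$ form a regular system of parameters. So taking leading forms embeds $M(a,b)$ in the degree $a$ part of the polynomial ring $\KK[f_1,\dots,f_c]$. Under this embedding:
\begin{itemize}
\item $M(a,a)=A[f_1,\dots,f_c]_a$;
\item $M(a,b)\,M(a',b')\subseteq M(a+a',b+b')$;
\item $M(a,b)/M(a,b+1)$ has length $\ell_j(a,b)$, read as $0$ when $b<0$.
\end{itemize}

Fix a term order on the monomials $f^\al$. For $(\al,y)\in\NN^c\times\ZZ$, consider the elements of $M(|\al|,|\al|-y)$ that involve no monomial larger than $f^\al$. Their coefficients of $f^\al$ form a fractional ideal $\fa(\al,y)$ of $A$, which contains a non-zero-divisor. These ideals increase with $y$, and
\[
\fa(\al,0)=A,\qquad \fa(\al,y)\,\fa(\al',y')\subseteq\fa(\al+\al',y+y').
\]
Let $\psi(\al,y)$ be the sum, over the maximal ideals of $\tilde A$, of the orders of $\fa(\al,y)\tilde A$. Then $\psi$ is subadditive, is non-increasing in $y$, and satisfies $\psi(\al,0)=0$. It follows that $\psi$ is non-increasing in each $\al_i$ and that $|\psi(\al,y)|\leq|y|\,\psi(0,-1)$. Lemma~\ref{lem:fekete} therefore provides a convex function $\bar\psi$.

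Let $\mathfrak c$ be the conductor of $A\subseteq\tilde A$. Each of our fractional ideals satisfies $\mathfrak c\,\fa\tilde A\subseteq\fa\subseteq\fa\tilde A$, so $\length(\fa\tilde A/\fa)\leq\length(\tilde A/\mathfrak c)$. Lengths are additive along the filtration given by the term order. Hence, for integers $y_1<y_2$,
\[
\sum_{y_1<y\leq y_2}\ell_j(a,a-y)=\sum_{|\al|=a}\bigl(\psi(\al,y_1)-\psi(\al,y_2)+O(1)\bigr),
\]
where the implied constant depends only on $X$. By dominated convergence, for real $y_1<y_2$ we get
\[
\mu_{j,k}\bigl((y_1,y_2]\bigr)\longrightarrow\Theta(y_1)-\Theta(y_2),
\qquad\text{where}\quad
\Theta(y):=\int_{(0,\infty)^c}\bar\psi(\al,y)\,e^{-|\al|}\,d\al.
\]
The function $\Theta$ is convex and non-increasing on $\RR$. So (1) holds with $g_j=-\Theta'$, which is non-negative and non-increasing.

Now exchange the roles of $Y$ and $Y'$. The same argument shows that the measures
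\[
k^{-c-1}\sum_{a,b\geq0}\ell_j(a,b)\,e^{-b/k}\,\delta_{(b-a)/k}
\]
converge to a measure with a non-increasing density $g_j^*$. Since $e^{-b/k}=e^{(a-b)/k}e^{-a/k}$, we have $e^yg_j(y)=g_j^*(-y)$ almost everywhere, and the right side is non-decreasing. The two monotonicity properties rule out jumps, so $g_j$ can be taken continuous.
\end{proof}

\begin{corollary}\label{cor:valency}
For $0\leq j\leq L$ we have
\[
\int_0^\infty g_j(y)\,dy+g_{j-1}(0)\leq c(d-1)D_j.
\]
\end{corollary}
\begin{proof}
Multiply Proposition~\ref{prop:euler}(1) by $k^{-c-1}e^{-a/k}$ and sum over $a$. The left side becomes
\[
\mu_{j,k}\bigl((0,\infty)\bigr)+\int_{(-\infty,0)}e^y\,d\mu_{j-1,k}(y).
\]
The right side tends to $c(d-1)D_j$, because
\begin{equation}\label{eq:sums}
k^{-c}\sum_ar_ae^{-a/k}\to1,\qquad k^{-c-1}\sum_aar_ae^{-a/k}\to c.
\end{equation}
Restrict both measures to bounded intervals, let $k\to\infty$, and then enlarge the intervals. This gives $\int_0^\infty g_j\,dy+\int_{-\infty}^0e^yg_{j-1}\,dy\leq c(d-1)D_j$. The second integral is at least $g_{j-1}(0)$, since $g_{j-1}$ is non-increasing.
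\end{proof}

For $\lambda>0$, define
\begin{equation}\label{eq:eps}
\eps_0(\lambda):=\frac{e^\lambda-1-\lambda}{e^\lambda+1},
\qquad
\eps(\lambda):=\eps_0(\lambda)+\frac{3\,\eps_0(\lambda)^2}{4\lambda(e^\lambda+1)}.
\end{equation}

\begin{lemma}\label{lem:calculus}
Let $g\geq0$ be integrable and non-increasing on $[0,\infty)$, with $e^yg(y)$ non-decreasing. Then for every $\lambda>0$,
\[
\int_0^\lambda g(y)\bigl(1-e^{y-\lambda}\bigr)\,dy\leq\eps(\lambda)\Bigl(\int_0^\infty g(y)\,dy+e^{-\lambda}g(0)\Bigr).
\]
\end{lemma}
\begin{proof}
Put $\tau=e^{-\lambda}$. We may assume that $g(0)=1$. Then $e^{-y}\leq g\leq1$, so $\int_0^\infty g=1+u$ for some $u\geq0$.

The function $g_u(y)=\min(1,e^{u-y})$ has the same integral as $g$. The difference $g-g_u$ is non-positive on $[0,u]$, and $e^y(g-g_u)$ is non-decreasing on $[u,\infty)$. So $g-g_u$ can change sign only from negative to positive. The weight $\max(1-\tau e^y,0)$ is non-increasing, so replacing $g$ by $g_u$ does not decrease the left side. For $u\geq\lambda$ the left side no longer depends on $u$, while the right side increases. We may therefore assume that $g=g_u$ with $u\leq\lambda$.

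In this case the left side equals $1+u+\tau-\tau\phi(u)$, where $\phi(u)=e^u(2+\lambda-u)$. On $[0,\lambda]$ we have $\phi''(u)=e^u(\lambda-u)\geq\lambda-u$. Hence
\begin{align*}
\phi(u)&\geq2+\lambda+(1+\lambda)u+\frac{\lambda u^2}{3}\\
&=\frac{2+\lambda}{1+\tau}(1+u+\tau)-\eps_0u+\frac{\lambda u^2}{3}
\ \geq\ \frac{2+\lambda}{1+\tau}(1+u+\tau)-\frac{3\eps_0^2}{4\lambda}.
\end{align*}
Consequently the left side, divided by $1+u+\tau$, is at most
\[
1-\frac{\tau(2+\lambda)}{1+\tau}+\frac{3\tau\eps_0^2}{4\lambda(1+\tau)}=\eps(\lambda).\qedhere
\]
\end{proof}

\section{The diameter of a radical complete intersection}\label{sec:entropy}

Define
\[
Z(\lambda):=\sum_{j=0}^LD_je^{-j\lambda}.
\]
Theorem~\ref{thm:ci} will follow from the next inequality.

\begin{proposition}\label{prop:entropy}
For every $\lambda>0$,
\[
\ln Z(\lambda)-\lambda\frac{Z'(\lambda)}{Z(\lambda)}\geq\bigl(1-\eps(\lambda)\bigr)\,c\ln d.
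\]
\end{proposition}

\subsection{The limiting shape of the monomial bases}
For $K,h\in\NN$, let $\mm(K,h)$ be the vector with entries $m_j=\max(K-jh,0)$, and write $J(K,h)=J(\mm(K,h))$. For $\al\in\NN^c$, define
\[
T(\al,h):=\max\{K\mid x^\al\in\init(J(K,h))\}.
\]
A non-zero polynomial of degree $|\al|$ vanishes to order at most $|\al|$ at a point of $\Gamma_0$, so $0\leq T(\al,h)\leq|\al|$. By definition,
\begin{equation}\label{eq:omega}
\Omega(\mm(K,h))=\{\al\mid T(\al,h)<K\}.
\end{equation}
The function $T$ is non-decreasing in each variable. It is superadditive, because
\[
J(K,h)\,J(K',h')\subseteq J(K+K',h+h').
\]
Applying Lemma~\ref{lem:fekete} to $-T$, we obtain a concave limit $\bar T$ of $T$. Fix $\lambda>0$ and write $\bar T(\al)=\bar T(\al,\lambda)$ for $\al\in(0,\infty)^c$.

\begin{lemma}\label{lem:slopes}
For all $\al\in(0,\infty)^c$, $1\leq i\leq c$ and $y\geq0$,
\[
y/d\leq\bar T(\al+y\ee_i)-\bar T(\al)\leq y.
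\]
\end{lemma}
\begin{proof}
Since $X\cap V(s,t)=\emptyset$, the forms $\bar f_i=f_i(x,0,0)$ are a regular sequence in $\kk[x_1,\dots,x_c]$. This ring is then a free module over $\kk[\bar f_1,\dots,\bar f_c]$, with a basis in degrees at most $c(d-1)$. If $|\beta|\geq dp+c(d-1)$ for an integer $p\geq0$, it follows that $x^\beta\in(\bar f_1,\dots,\bar f_c)^p$.

In a homogeneous expression of this membership, replace each $\bar f_i$ by $f_i(x,1,0)$. The resulting polynomial has top-degree form $x^\beta$, and it vanishes to order at least $p$ on every $\Gamma_j$. Hence
\begin{equation}\label{eq:creation}
T(\al+\beta,h)\geq T(\al,h)+|\beta|/d-c-1.
\end{equation}
Passing to the limit gives the lower bound.

For the upper bound, let $F\in J(K,h)$ have leading monomial $x^\al$. Its Hasse derivative of order $\al_i$ in $x_i$ has leading monomial $x^{\al-\al_i\ee_i}$, and each order of vanishing drops by at most $\al_i$. Thus $T(\al,h)\leq T(\al-\al_i\ee_i,h)+\al_i$.

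Regard $\bar T$ as a function $\theta$ of $\al_i$ alone. The last inequality and monotonicity give $\theta(\al_i)\leq\theta(\eta)+\al_i$ for all $0<\eta<\al_i$. By concavity, the right derivative of $\theta$ at $\al_i$ is at most $\al_i/(\al_i-\eta)$. Letting $\eta\to0$ shows that it is at most $1$.
\end{proof}

\begin{lemma}\label{lem:moments}
The function $e^{-\bar T}/Z(\lambda)$ is a probability density on $(0,\infty)^c$. With respect to it,
\[
\EE\,\bar T=c-\lambda\frac{Z'(\lambda)}{Z(\lambda)}
\qquad\text{and}\qquad
\EE\,|\al|\geq cd-c(d-1)\eps(\lambda).
\]
\end{lemma}
\begin{proof}
Put $q=e^{-1/k}$ and $h=\lfloor k\lambda\rfloor$, and abbreviate $T(\al)=T(\al,h)$. In the limits below, dominated convergence applies because $|\al|/d-c-1\leq T(\al)\leq|\al|$, by \eqref{eq:creation}.

By \eqref{eq:omega} and Lemma~\ref{lem:castelnuovo}, the number of $\al$ with $T(\al)=K$ is $\sum_{a+jh=K}D_jr_a$. Therefore
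\[
\sum_\al q^{T(\al)}=\sum_{j,a}D_jr_aq^{a+jh},
\qquad
\sum_\al T(\al)q^{T(\al)}=\sum_{j,a}D_jr_a(a+jh)q^{a+jh}.
\]
Divide these by $k^c$ and $k^{c+1}$ respectively, and let $k\to\infty$. Using \eqref{eq:sums}, we get
\[
\int e^{-\bar T}=Z(\lambda),\qquad\int\bar Te^{-\bar T}=cZ(\lambda)-\lambda Z'(\lambda).
\]

Next, combine Lemma~\ref{lem:castelnuovo} with Proposition~\ref{prop:euler}(2) for $\mm=\mm(K,h)$. Multiply by $(1-q)q^{K-1}$ and sum over $K\geq1$. For $p\in\NN$, the values $K>p$ have total weight $q^p$. The condition $a<m_j$ means $K>a+jh$, and the condition $m_{j+1}\leq b$ means $K\leq b+(j+1)h$. We obtain
\[
\sum_\al|\al|\,q^{T(\al)}\geq\sum_jq^{jh}\Bigl(\sum_ar_a(daD_j-\chi_j)q^a-\sum_{0<a-b\leq h}\ell_j(a,b)\bigl(q^a-q^{b+h}\bigr)\Bigr).
\]
Here $q^a-q^{b+h}=e^{-a/k}\bigl(1-e^{(a-b-h)/k}\bigr)$. Divide by $k^{c+1}$ and let $k\to\infty$. By Proposition~\ref{prop:limit},
\[
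\int|\al|\,e^{-\bar T}\geq cd\,Z(\lambda)-\sum_je^{-j\lambda}\int_0^\lambda g_j(y)\bigl(1-e^{y-\lambda}\bigr)\,dy.
\]
By Lemma~\ref{lem:calculus} and Corollary~\ref{cor:valency}, the last sum is at most
\begin{align*}
\eps(\lambda)\sum_je^{-j\lambda}\Bigl(\int_0^\infty g_j+e^{-\lambda}g_j(0)\Bigr)
&=\eps(\lambda)\sum_je^{-j\lambda}\Bigl(\int_0^\infty g_j+g_{j-1}(0)\Bigr)\\
&\leq\eps(\lambda)\,c(d-1)\,Z(\lambda).\qedhere
\end{align*}
\end{proof}

\subsection{The entropy inequality}
For a probability density $\rho$, let $H(\rho)=-\int\rho\ln\rho$.

\begin{lemma}\label{lem:entropy}
Let $\rho$ be a positive probability density on $(0,\infty)^c$ such that
\[
e^{-y}\rho(\al)\leq\rho(\al+y\ee_i)\leq e^{-y/d}\rho(\al)
\]
for all $\al$, $i$ and $y\geq0$. Then
\[
H(\rho)\geq c+\frac{\ln d}{d-1}\bigl(\EE\,|\al|-c\bigr).
\]
\end{lemma}
\begin{proof}
First let $c=1$. Put $R(\al)=\int_\al^\infty\rho$ and $w=R/\rho$. The hypothesis gives $1\leq w\leq d$, and we have $\EE\,w=\int_0^\infty R=\EE\,\al$. The random variable $R(\al)$ is uniform on $(0,1)$, so $\EE(-\ln R)=1$. By concavity of the logarithm on $[1,d]$,
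\[
H(\rho)=1+\EE\ln w\geq1+\frac{\ln d}{d-1}(\EE\,w-1).
\]

For general $c$, the hypothesis is preserved when we integrate out some coordinates and condition on others. So the case $c=1$ applies to the conditional density of $\al_i$ given $\al_1,\dots,\al_{i-1}$. Take expectations, sum over $i$, and use the chain rule for entropy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
By Lemma~\ref{lem:slopes}, the density $\rho=e^{-\bar T}/Z(\lambda)$ satisfies the hypothesis of Lemma~\ref{lem:entropy}. Its entropy is $\ln Z(\lambda)+\EE\,\bar T$. Using both parts of Lemma~\ref{lem:moments}, we find
\[
\ln Z(\lambda)+c-\lambda\frac{Z'(\lambda)}{Z(\lambda)}=H(\rho)\geq c+\bigl(1-\eps(\lambda)\bigr)\,c\ln d.\qedhere
\]
\end{proof}

It remains to integrate this inequality.

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
By Section~\ref{subsec:curves}, it is enough to treat the curve $X$. Let $\Psi(\lambda)=\ln(Z(\lambda)/d^c)$. Proposition~\ref{prop:entropy} says that
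\[
\frac{d}{d\lambda}\,\frac{\Psi(\lambda)}{\lambda}=\frac{\lambda\Psi'(\lambda)-\Psi(\lambda)}{\lambda^2}\leq\frac{\eps(\lambda)}{\lambda^2}\,c\ln d.
\]
As $\lambda\to\infty$ we have $Z(\lambda)\to D_0\geq1$, so $\Psi(\lambda)/\lambda\to0$. As $\lambda\to0$ we have $\Psi(\lambda)/\lambda\to-d^{-c}\sum_jjD_j$. Therefore
\[
\frac1{d^c}\sum_jjD_j\leq c\ln d\int_0^\infty\frac{\eps(\lambda)}{\lambda^2}\,d\lambda.
\]
Numerically, the two summands of $\eps$ in \eqref{eq:eps} contribute $0.804\ldots$ and $0.013\ldots$ to this integral, so it is less than $0.82$.

The left side is the average distance from $X_0$ to a component of $X$, when components are weighted by their degrees. The component $X_0$ was arbitrary, and the weights do not depend on it. Given two components, we average the triangle inequality over a third one. This shows that their distance is less than $2\cdot0.82\,c\ln d=1.64\,c\ln d$.
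\end{proof}

\section{Square-free initial ideals}\label{sec:init}

In this section $\kk$ is an arbitrary field.

\subsection{The diameter can drop}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Work in $\kk[x_0,\dots,x_{c+1}]$, with a term order in which $x_0$ is the smallest variable. Let $P_i=[\ee_0+\dots+\ee_i]$ for $0\leq i\leq c+1$, and let $I$ be the ideal of the union of the $c+1$ lines $P_{i-1}P_i$. The $P_i$ are linearly independent, so after a linear change of coordinates $I$ is the Stanley--Reisner ideal of a path. Thus $I$ is quadratic and Cohen--Macaulay of height $c$, and $\diam(I)=c$. The quotient by $I$ has dimension $(c+1)p+1$ in each degree $p$.

For $1\leq i<j\leq c+1$, the quadric $(x_i-x_0)x_j$ vanishes on every one of the lines. So $\init(I)$ contains $(x_ix_j\mid1\leq i<j\leq c+1)$. This ideal defines $c+1$ concurrent lines and has the same Hilbert function as $I$. Hence it equals $\init(I)$, and its dual graph is complete.
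\end{proof}

\subsection{Admissible paths}
Now let $I$ be as in Theorem~\ref{thm:init}, of height $c$. Then $I$ is radical, and $\init(I)$ is the Stanley--Reisner ideal of a flag complex $\Delta$ on $n$ vertices. Conca and Varbaro \cite{CV} proved that $S/I$ and $S/\init(I)$ have the same depth whenever $\init(I)$ is square-free. So $\Delta$ is Cohen--Macaulay. In particular, all its facets have $n-c$ vertices, and all its links of positive dimension are connected. A \emph{ridge} is a face with one vertex fewer than a facet.

The next lemma applies Hartshorne's theorem to the total space of the degeneration. Connectedness of initial complexes was first studied by Kalkbrener and Sturmfels \cite{KS}.

\begin{lemma}\label{lem:ridge}
There is a surjection $\sigma\mapsto\pp(\sigma)$ from the facets of $\Delta$ to the vertices of $G(I)$ with the following property. For every ridge $\tau$, the set $\{\pp(\sigma)\mid\sigma\supset\tau\}$ induces a connected subgraph of $G(I)$.
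\end{lemma}
\begin{proof}
By \cite[Section 15.8]{Eis}, there is a positively graded quotient $R$ of $S[t]$ in which $t$ is a non-zero-divisor, such that
\[
R/tR=\kk[\Delta],\qquad R[t^{-1}]\cong(S/I)[t,t^{-1}].
\]
The minimal primes of $R$ correspond to those of $I$, and $R$ is equidimensional. For a face $\sigma$, let $Q_\sigma=(t,\,x_i\mid i\notin\sigma)\subseteq R$. The primes of height one that contain $t$ are the $Q_\sigma$ with $\sigma$ a facet.

If $\sigma$ is a facet, then $R_{Q_\sigma}/(t)$ is a field, so $R_{Q_\sigma}$ is a discrete valuation ring. Thus $Q_\sigma$ contains a unique minimal prime, which we call $\pp(\sigma)$. For every minimal prime $\pp$ of $R$, the ideal $\pp+(t)$ is proper, and its minimal primes have height one by Krull's theorem. This proves surjectivity. It also shows that, for a ridge $\tau$, the minimal primes contained in $Q_\tau$ are exactly the $\pp(\sigma)$ with $\sigma\supset\tau$.

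The ring $R_{Q_\tau}/(t)$ is reduced of dimension one, so $R_{Q_\tau}$ is Cohen--Macaulay of dimension two. By Hartshorne's theorem, any two of its minimal primes are joined by a chain of distinct minimal primes in which consecutive members lie in a common prime $Q$ of height one. Such a $Q$ contains two minimal primes, so it does not contain $t$. It therefore survives in $(S/I)[t,t^{-1}]$, and the two members are adjacent in $G(I)$.
\end{proof}

For a ridge $\tau$, define a graph $H_\tau$ on the facets containing $\tau$ by joining two facets when their images in $G(I)$ are equal or adjacent. By Lemma~\ref{lem:ridge}, each $H_\tau$ is connected. Call a sequence of facets an \emph{admissible path} if each step is an edge of some $H_\tau$. Each step removes one vertex and adds another. The path is \emph{non-revisiting} if no removed vertex is added later.

The next two lemmas hold for any flag Cohen--Macaulay complex with any choice of connected graphs $H_\tau$. Links of vertices inherit such a structure, so we can induct on the dimension. When all the $H_\tau$ are complete, the paths constructed below are the combinatorial segments of \cite{AB}; see also \cite{San}.

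\begin{lemma}\label{lem:segment}
Let $W$ be a non-empty set of vertices, and let $\sigma$ be a facet disjoint from $W$. There is a non-revisiting admissible path starting at $\sigma$ such that:
\begin{enumerate}
\item the last step adds a vertex $w\in W$, and no earlier facet meets $W$;
\item no vertex removed along the path is adjacent to $w$ in $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\dim\Delta=0$, take a shortest path from $\sigma$ to $W$ in $H_\emptyset$. Condition (2) holds because $\Delta$ has no edges.

Suppose that $\dim\Delta\geq1$. The \emph{level} of a vertex is its distance to $W$ in the $1$-skeleton of $\Delta$, which is connected. Let $v_p$ be a vertex of $\sigma$ of smallest level $p\geq1$. We build the path in phases $i=p,p-1,\dots,1$.

At the start of phase $i$, the current facet contains a vertex $v_i$ of level $i$ and no vertex of smaller level. Apply the induction hypothesis in $\lk(v_i)$, taking as the target the neighbors of $v_i$ of level $i-1$, and adjoin $v_i$ to every facet of the resulting path. The last step adds a vertex $v_{i-1}$ of level $i-1$. All other vertices that occur in this phase have level at least $i$. Hence (1) holds with $w=v_0$.

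We claim that a vertex $z$ removed in phase $i$ is not adjacent to any $v_{i'}$ with $i'<i$. Since $z$ has level at least $i$, we only need to consider $i'=i-1$. If $z$ were adjacent to $v_{i-1}$, then $z$, $v_i$ and $v_{i-1}$ would be pairwise adjacent. As $\Delta$ is flag, $z$ and $v_{i-1}$ would then be adjacent in $\lk(v_i)$. This contradicts (2) for the path in that link.

The claim with $i'=0$ is (2). Every vertex added in phase $i'$ is adjacent to $v_{i'}$, so the claim also shows that a removed vertex is not added in a later phase. It is not added later in the same phase either, by the induction hypothesis.
\end{proof}

\begin{lemma}\label{lem:nonrevisiting}
Any two facets $\sigma,\sigma'$ are joined by a non-revisiting admissible path.
\end{lemma}
\begin{proof}
In dimension $0$, take a shortest path in $H_\emptyset$. Suppose that $\dim\Delta\geq1$. If $\sigma$ and $\sigma'$ share a vertex, use the induction hypothesis in its link.

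Otherwise, Lemma~\ref{lem:segment} with $W=\sigma'$ leads from $\sigma$ to a facet containing some $w\in\sigma'$. Continue to $\sigma'$ by the induction hypothesis in $\lk(w)$. Every vertex added in the second part is adjacent to $w$, whereas no vertex removed in the first part is. So the whole path is non-revisiting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
By Lemma~\ref{lem:ridge}, any two vertices of $G(I)$ have the form $\pp(\sigma)$ and $\pp(\sigma')$. Join $\sigma$ to $\sigma'$ by a non-revisiting admissible path. Each step adds a vertex that has not occurred before, and only $c$ vertices lie outside $\sigma$. So the path has at most $c$ steps. Consecutive facets have equal or adjacent images in $G(I)$, and therefore $\diam(I)\leq c$.
\end{proof}

\end{document}
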